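\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\To}{\operatorname{Tr}_{\mathrm{out}}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
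\newcommand{\Ds}{D_G^{*}}
\newcommand{\Ks}{K_G^{*}}
\newcommand{\Cs}{C_G^{*}}
\newcommand{\dtr}{d_{\mathrm{tr}}}

\begin{document}

\title{Tight query bounds for learning covariant quantum channels\\ under arbitrary symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to universal constants, how many queries are needed to learn a $G$-covariant quantum channel in diamond distance, for every compact group $G$ and all finite-dimensional input and output representations.
For error $\eps$ below a universal constant and failure probability $\eta\le1/3$, the answer is $\Theta((\Ds+\Ks\log(\Ks/\eta))/\eps^2)$.
Here $\Ds$ is the dimension of the space of covariant Choi operators after the sectors fixed by symmetry are deleted, and $\Ks$ is a sum of input multiplicities selected by a weighted matching problem.
The upper bound uses two rounds of parallel queries and improves on that of Yoshida, Okigami, Posta and Grinko.
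The lower bound holds for all adaptive protocols and needs no assumption on the representations, which settles the diamond-distance questions left open by those authors.
The second round is necessary in general: for an explicit family of symmetries, every parallel protocol needs quadratically more queries at high confidence.
For the Choi trace distance, we identify the optimal coefficient of $\eps^{-2}$ in the small-error limit, for every symmetry and up to universal constants, as the value of an explicit concave program.
\end{abstract}

\tableofcontents

\section{Introduction}

The cost of reconstructing an unrestricted quantum system is now well understood, both for states~\cite{HHJWY,OW,PSTW} and for channels of given Kraus rank~\cite{MB,CGOYZ,CO,SH}.
Many channels of physical interest, however, respect a known symmetry: they intertwine a representation $U_1$ of a compact group $G$ on the input with a representation $U_2$ on the output.
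Such covariant channels can have exponentially fewer parameters than general ones.

Yoshida, Okigami, Posta and Grinko~\cite{YOPG} showed that a covariant channel can be learned to diamond distance $\eps$, with failure probability $\eta$, from
\begin{align}
O\!\left(\frac{D_G+K_G\log(4L/\eta)}{\eps^2}\right)\label{eq:old}
\end{align}
parallel queries.
Here $D_G$ is the dimension of the commutant of $\overline{U}_1\otimes U_2$, $L$ is the number of distinct irreps in $U_1$, and $K_G$ is the sum of their multiplicities.
Their lower bound is $\Omega_\kappa(D_G/\eps^{\kappa/2})$, where $\kappa\in(0,1)$ is such that the covariant channels have at least $\kappa D_G$ real parameters.
This leaves open the dependence on $\eps$ and $\eta$, the need for the logarithm, and the whole regime $\kappa=o(1)$.
For the Choi trace distance they obtained matching bounds only for permutation symmetry.
We therefore ask:
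\begin{center}
\textit{Which data of the two representations fix the cost of learning a covariant channel,\\ and are parallel queries always enough to attain it?}
\end{center}

\subsection{Summary of results}

Table~\ref{tab} compares our bounds with those of Ref.~\cite{YOPG}.

\paragraph{Optimal learning in diamond distance.}
Theorem~\ref{thm:main} gives the query complexity for every $G$, $U_1$ and $U_2$, jointly in the representations, the error and the failure probability.
It shows that the bound~\eqref{eq:old}, including its logarithm, is optimal whenever $U_2$ is reducible (Cor.~\ref{cor:reducible}).
For irreducible $U_2$, a new protocol can beat~\eqref{eq:old} by an unbounded factor.
No choice of symmetry gives Heisenberg scaling, even when $\kappa=o(1)$.
In that regime the cost can be quadratic in the number of real parameters.

\paragraph{An advantage from adaptivity.}
We exhibit a sequence of symmetries, indexed by $k$, for which $\Theta(k/\eps^2)$ queries in two rounds achieve failure probability $e^{-k}$, while parallel protocols need $\Omega(k^2/\eps^2)$ queries (Thm.~\ref{thm:parallel} and Sec.~\ref{sec:examples}).

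\paragraph{Optimal learning in Choi trace distance at small error.}
We define a constant $\Cs$ by a concave program in the multiplicities and irrep dimensions.
We show that $O(\Cs/\eps^2+\Ds/\eps)$ parallel queries suffice, and that $\Omega(\Cs/\eps^2)$ queries are necessary once $\eps$ is below a threshold depending on the representations (Thm.~\ref{thm:choi}).

\begin{table}[t]
\centering
\caption{Query complexity for an arbitrary compact group. The Choi trace distance row is for $\eta=1/3$.}
\label{tab}
\renewcommand{\arraystretch}{2.2}
\small
\begin{tabular}{@{}lccc@{}}
\toprule
Distance & Upper bound in~\cite{YOPG} & Lower bound in~\cite{YOPG} & This work\\
\midrule
Diamond & $O\Big(\dfrac{D_G+K_G\log(4L/\eta)}{\eps^2}\Big)$ & $\Omega_\kappa\Big(\dfrac{D_G}{\eps^{\kappa/2}}\Big)$ & $\Theta\Big(\dfrac{\Ds+\Ks\log(\Ks/\eta)}{\eps^2}\Big)$\\
Choi trace & $O\Big(\dfrac{C'_G}{\eps^2}\Big)$ & open & $\Theta\Big(\dfrac{\Cs}{\eps^2}\Big)$ as $\eps\to0$\\
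\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}

Our protocols build directly on Ref.~\cite{YOPG}.
From it we take the weighted Choi probes, the Gaussian description of the measurement outcome, and the polar estimator.
These rest in turn on random purification~\cite{TWZ}, the Hayashi measurement~\cite{Hay}, and their use for states~\cite{PSTW} and channels~\cite{MB}.
Reference~\cite{YOPG} learns every block of a Stinespring isometry to the full accuracy.
We show that some blocks need less accuracy, and that a first round of queries reveals which ones.

Entry 10.30.64 of Ref.~\cite{LAIF} announces, as a claim, a diamond-distance lower bound addressing the error dependence for permutation-covariant channels and for compact groups.
We have not seen its precise statement or proof and do not use it.
We claim no priority for the $\eps^{-2}$ lower bound in the cases it covers.

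Without symmetry, the optimal complexity at constant success probability follows from Refs.~\cite{MB,CGOYZ,CO}.
Schmidhuber and Harrow~\cite{SH} obtained the optimal dependence on $\eta$ for isometries and for channels of bounded Kraus rank, so the trivial-group case of Thm.~\ref{thm:main} is known.
Chen and Oufkir~\cite{CO} showed that diamond-distance tomography can cost far more than the parameter count just above the minimal Kraus rank.
Our result for $\kappa=o(1)$ is a covariant analogue, proved by a different method.
They also observed that adaptivity gives no advantage in their setting.

The lower bounds combine several established ideas.
Lemma~\ref{lem:fisher} is a form of the channel Fisher-information bounds of quantum metrology~\cite{FI,DM} that records where the queries are spent.
We combine it with the van Trees inequality~\cite{GL}; Fisher-information arguments for tomography appear, e.g., in Refs.~\cite{GM,COinc}.
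Separating tensor powers by the number of perturbed queries, and removing cross terms by a random phase, are used in Refs.~\cite{CGOYZ,CO}.
Classical coins were embedded into channel tomography in Ref.~\cite{MB}, and our logarithm has the same origin as the one in computing with noisy bits~\cite{FRPU}.
The Choi lower bound uses the noncommutative Khintchine inequality~\cite{LPP,HM}.

\subsection{Discussion and outlook}

\paragraph{Choi trace distance at moderate error.}
The threshold in Thm.~\ref{thm:choi} depends on the representations, whereas the one for permutation symmetry in Ref.~\cite{YOPG} is uniform in the number of sites.
At moderate error, input sectors of small total weight can be ignored.
A general formula covering this range remains open.

\paragraph{Gate complexity.}
We count only queries, and we have not optimized constants.
We make no claim about efficient circuits for arbitrary representations.

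\subsection{Organization of the paper}

Section~\ref{sec:prelim} gives a block form for covariant channels and defines $\Ds$ and $\Ks$.
Sections~\ref{sec:diamond} and~\ref{sec:choi} treat the diamond distance and the Choi trace distance.
Appendix~\ref{app:tools} collects tools for general protocols, and Appendices~\ref{app:dim}--\ref{app:choi} prove the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and query model}

Logarithms are natural, $\|\cdot\|_p$ is the Schatten norm, and implicit constants are universal unless a subscript says otherwise.
Let $U_1$ and $U_2$ be unitary representations of $G$ on finite-dimensional spaces $\cI$ and $\cO$, and let $d_\cI=\dim\cI$.
A channel $\Lambda$ from $\cI$ to $\cO$ is \emph{covariant} if its Choi operator $J_\Lambda$ on $\overline{\cI}\otimes\cO$ commutes with $\overline U_1\otimes U_2$.
We write
\begin{align}
d_\diamond(\Lambda,\Lambda')=\tfrac12\|\Lambda-\Lambda'\|_\diamond,\qquad
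\dtr(\Lambda,\Lambda')=\tfrac1{2d_\cI}\|J_\Lambda-J_{\Lambda'}\|_1 .
\end{align}

An $n$-query \emph{protocol} is a family of operators $T_y\succeq0$ (or an operator-valued measure) with $\Prob[y]=\Tr[T_yJ_\Lambda^{\otimes n}]$.
Its total $T$ must satisfy $\Tr[T(J_1\otimes\dots\otimes J_n)]=1$ for all Choi operators $J_1,\dots,J_n$ of channels.
This covers adaptive circuits with quantum memory~\cite{CDP} and indefinite causal order~\cite{OCB}.
The protocol is \emph{parallel} if $T=\varrho\otimes\1_{\cO^{\otimes n}}$ for a state $\varrho$.
We let $N_\diamond(\eps,\eta)$ and $N_{\rm tr}(\eps,\eta)$ be the least $n$ for which some protocol learns every covariant channel to error $\eps$, in the respective distance, with probability at least $1-\eta$.

\subsection{Block form of covariant channels}

Let $\cR_\lambda$ be the space of the irrep $\lambda$, of dimension $d_\lambda$, and decompose
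\begin{align}
\cI\cong\bigoplus_\lambda\cR_\lambda\otimes\CC^{m_\lambda},\qquad
\overline{\cR}_\lambda\otimes\cO\cong\bigoplus_\nu\cR_\nu\otimes\CC^{b_{\lambda\nu}} .
\end{align}
We call the irreps $\lambda$ with $m_\lambda>0$ \emph{sectors}, and the irreps $\nu$ occurring in $\overline\cI\otimes\cO$ \emph{labels}.
Then
\begin{align}
\overline\cI\otimes\cO\cong\bigoplus_\nu\cR_\nu\otimes\cK_\nu,\qquad
\cK_\nu=\bigoplus_\lambda\bigoplus_{a=1}^{b_{\lambda\nu}}\CC^{m_\lambda}.
\end{align}
Each summand $\CC^{m_\lambda}$ of $\cK_\nu$ is a \emph{cell} with sector $\lambda$ and label $\nu$. Set
\begin{align}
b_\lambda=\sum_\nu b_{\lambda\nu},\qquad w_{\lambda\nu}=m_\lambda b_{\lambda\nu},\qquad c_\nu=\dim\cK_\nu,\qquad M_\lambda=\sum_\nu b_{\lambda\nu}c_\nu\ge b_\lambda m_\lambda .
\end{align}
By character orthogonality, $M_\lambda$ is the multiplicity of $\lambda$ in $U_1\otimes\overline U_2\otimes U_2$, as in Ref.~\cite{YOPG}.
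Moreover $D_G=\sum_\nu c_\nu^2=\sum_\lambda m_\lambda M_\lambda$.

Let $\cA=\bigoplus_\lambda\mathcal L(\CC^{m_\lambda})$ and $\cB=\bigoplus_\nu\mathcal L(\cK_\nu)$.
Traces and norms in $\cA$ are taken on $\bigoplus_\lambda\CC^{m_\lambda}$.
An element $a\in\cA$ multiplies elements of $\cB$ by acting as $a_\lambda$ on every cell of sector $\lambda$.
Define $\To:\cB\to\cA$ by letting $(\To B)_\lambda$ be the sum of the diagonal blocks of $B$ over the $b_\lambda$ cells of sector $\lambda$.
This map is completely positive and trace preserving, and $\To(aBa')=a(\To B)a'$ for $a,a'\in\cA$.

\begin{lemma}[Block form]\label{lem:block}
The covariant channels are in affine bijection with
$\cX=\{X\in\cB\mid X\succeq0,\ \To X=\1\}$.
Put $q_\lambda=d_\lambda m_\lambda/d_\cI$ and $Q=\bigoplus_\lambda(q_\lambda/m_\lambda)\1\in\cA$. Then
\begin{align}
d_\diamond(X,X')=\tfrac12\max_{\rho}\|\rho^{1/2}(X-X')\rho^{1/2}\|_1,\qquad
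\dtr(X,X')=\tfrac12\|Q^{1/2}(X-X')Q^{1/2}\|_1,\label{eq:dist}
\end{align}
where $\rho\in\cA$ ranges over $\rho\succeq0$ with $\Tr\rho\le1$.
For any state $\rho\in\cA$, one query prepares the state $\rho^{1/2}X\rho^{1/2}$.
\end{lemma}

\begin{proof}
Let $\mathsf d=\bigoplus_\lambda d_\lambda\1\in\cA$ and
$\mathsf J(X)=\bigoplus_\nu(\1_{\cR_\nu}/d_\nu)\otimes(\mathsf d^{1/2}X\mathsf d^{1/2})_\nu$.
By Schur's lemma, $\mathsf J$ is a bijection from $\cB$ onto the commutant of $\overline U_1\otimes U_2$, and both $\mathsf J$ and its inverse are completely positive.
The invariant states on $\overline\cI$ are $\tilde\rho=\bigoplus_\lambda(\1/d_\lambda)\otimes\rho_\lambda$ with $\rho\in\cA$ a state, and
\begin{align}
(\tilde\rho^{1/2}\otimes\1)\,\mathsf J(X)\,(\tilde\rho^{1/2}\otimes\1)=\bigoplus_\nu\frac{\1_{\cR_\nu}}{d_\nu}\otimes(\rho^{1/2}X\rho^{1/2})_\nu.\label{eq:sandwich}
\end{align}
Taking traces for all $\rho$ shows that the invariant operator $\Tr_\cO\mathsf J(X)$ equals $\bigoplus_\lambda\1\otimes(\To X)_\lambda$.
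This gives the bijection.
The left side of~\eqref{eq:sandwich} is the output of the channel on half of a purification of $\tilde\rho$.
Discarding the irrep register gives the last claim, and $\rho=Q$ gives the formula for $\dtr$.

For $J=\mathsf J(X-X')$, the diamond norm is the maximum over states $\sigma$ on $\overline\cI$ of~\cite{Wat}
\begin{align*}
\|(\sigma^{1/2}\otimes\1)J(\sigma^{1/2}\otimes\1)\|_1=\max\{\Tr[JZ]\mid-\sigma\otimes\1\preceq Z\preceq\sigma\otimes\1\}.
\end{align*}
This function of $\sigma$ is concave and $G$-invariant, so an invariant state attains the maximum.
\end{proof}

An \emph{input index} $i$ is a standard basis vector of some $\CC^{m_\lambda}$, and $P_i\in\cA$ is its projector.
We write $\ket{e,i}$ for the copy of $i$ in a cell $e$ of its sector.
We call $X_0\in\cX$ \emph{flat} if it acts as a scalar $x_e>0$ on each cell $e$.
The $x_e$ then sum to one over each sector, and $X_0$ commutes with $\cA$.
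An example is $x_e=1/b_\lambda$.

\subsection{Classification of the input sectors}

A sector $\lambda$ is \emph{flexible} if $b_\lambda\ge2$.
Otherwise $\overline\cR_\lambda\otimes\cO$ is irreducible, and $\lambda$ is \emph{rigid}: it has one cell, with some label $\nu(\lambda)$.
A rigid sector is
\begin{itemize}
\item \emph{frozen} if no other cell has label $\nu(\lambda)$, which is equivalent to $M_\lambda=m_\lambda$;
\item \emph{paired} if another rigid sector has the same label;
\item \emph{pendant} otherwise, i.e., if it shares its label, but only with flexible sectors.
\end{itemize}
The flexible and paired sectors form the \emph{core}.
A \emph{matching} is a partial map $f$ from pendant sectors to flexible sectors such that $f(\lambda)$ has a cell with label $\nu(\lambda)$, and $|f^{-1}(\mu)|\le m_\mu$ for all $\mu$.
Define
\begin{align}
\Ds=\sum_{\lambda\ \text{not frozen}}m_\lambda M_\lambda,\qquad
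\Ks=\sum_{\lambda\in\text{core}}m_\lambda+\max_{\text{matchings }f}\ \sum_{\lambda\in\operatorname{dom}f}m_\lambda .\label{eq:params}
\end{align}
Equivalently, $\Ds=\sum c_\nu^2$ over the labels that do not belong to frozen sectors.

A frozen sector contributes the fixed direct summand $\1$ to every $X\in\cX$, so it affects neither distance in~\eqref{eq:dist}.
If $\Ds=0$, there is only one covariant channel.
We assume $\Ds>0$ from now on; then the core is nonempty and $1\le\Ks\le\Ds$.
In our protocols we delete the frozen sectors and their labels, so that $\dim\cB=\Ds\ge2$.

\subsection{Random purification and the Hayashi measurement}

Both of our protocols use the following result.

\begin{proposition}[{\cite[Thm.~4, Sec.~2.4 and proof of Thm.~8]{YOPG}}]\label{prop:gauss}
Let $R\in\cA$ be a positive definite state.
There is a measurement on $n$ copies of $R^{1/2}XR^{1/2}$ whose outcome $u\in\cB$ is distributed as
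\begin{align}
u=\frac{\sqrt Y\,\psi+H}{\sqrt{Y+\|H\|_2^2}},\qquad \psi=R^{1/2}A,\qquad H=\Gamma-g\psi,\qquad g=\Tr[\psi^\dagger\Gamma].\label{eq:gauss}
\end{align}
Here $A$, $\Gamma$ and $Y$ are independent, $A\in\cB$ satisfies $AA^\dagger=X$, the operator $\Gamma\in\cB$ has independent standard complex Gaussian entries, and $Y\sim\mathrm{Gamma}(n+1,1)$.
\end{proposition}

The measurement purifies the block-diagonal state at random and then applies the Hayashi measurement in $\cB$.
We have absorbed the random global phase of the outcome into $A$.

\section{Learning covariant channels in diamond distance}\label{sec:diamond}

\begin{theorem}[Optimal learning of covariant channels]\label{thm:main}
For every compact group $G$, all representations $U_1,U_2$ with $\Ds>0$, all $0<\eps\le10^{-7}$ and all $0<\eta\le1/3$,
\begin{align}
N_\diamond(\eps,\eta)=\Theta\!\left(\frac{\Ds+\Ks\log(\Ks/\eta)}{\eps^2}\right).
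\end{align}
\end{theorem}

This follows from Thms.~\ref{thm:upper}, \ref{thm:dim} and~\ref{thm:conf} below.

\subsection{A two-round protocol}

Trace preservation fixes the diagonal block of a pendant sector.
Only its coherences with flexible sectors are unknown, and these are small unless some flexible input produces the shared label with high probability.
The first round estimates these probabilities, and the second distributes the queries accordingly.

\begin{theorem}[Upper bound]\label{thm:upper}
For $0<\eps\le1$ and $0<\eta\le1/3$, two rounds of $O((\Ds+\Ks\log(\Ks/\eta))/\eps^2)$ parallel queries suffice to output $\widehat X\in\cX$ with $\Prob[d_\diamond(X,\widehat X)>\eps]\le\eta$.
\end{theorem}

\begin{proof}
For $B\in\cB$, let $B^{[\lambda]}$ be the $m_\lambda\times M_\lambda$ matrix formed by placing side by side the $m_\lambda\times c_\nu$ row blocks of $B$ that belong to the cells of sector $\lambda$.
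These matrices partition the entries of $B$, and $(\To BB^\dagger)_\lambda=B^{[\lambda]}B^{[\lambda]\dagger}$.
Hence $BB^\dagger\in\cX$ exactly when every $B^{[\lambda]}$ is a co-isometry.
For flexible $\mu$ and pendant $\lambda$, put
\begin{align}
E_{\mu\lambda}(X)=(\To X_{\nu(\lambda)})_\mu\succeq0 .
\end{align}
Distinct pendant sectors have distinct labels, so $\sum_\lambda E_{\mu\lambda}(X)\preceq\1$.

\paragraph{Protocol.}
Set $\ell=\log(7\Ks/\eta)$, $\delta=\eps/26$ and $n=\lceil16(\Ds+\Ks\ell)/\delta^2\rceil$.
Given numbers $a_\lambda\in[0,1]$ for the pendant sectors, and with $a_\lambda=1$ on the core, define
\begin{align}
h_\lambda=M_\lambda+a_\lambda\ell,\qquad h=\sum_\lambda m_\lambda h_\lambda,\qquad R=\bigoplus_\lambda\frac{h_\lambda}{h}\1 .
\end{align}
A \emph{round} applies Prop.~\ref{prop:gauss} with $n$ queries, takes $\widehat A^{[\lambda]}$ to be the polar co-isometry of $u^{[\lambda]}$, and returns $\widehat A\widehat A^\dagger\in\cX$.
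\begin{enumerate}
\item \emph{First round.} Use $a_\lambda=0$ for all pendant $\lambda$, and call the result $X'$.
\item \emph{Second round.} Use $a_\lambda=\max_\mu\|E_{\mu\lambda}(X')\|_\infty$ for pendant $\lambda$, and output the result $\widehat X$.
\end{enumerate}

\paragraph{Total weight.}
We claim that $\ell\le h\le\Ds+\Ks\ell$ in both rounds, whatever $X'$ is.
Only the upper bound in the second round needs proof.
Assign the amount $a_\lambda\le1$ of each pendant $\lambda$ to a flexible $\mu$ attaining the maximum that defines $a_\lambda$.
If $a_\lambda>0$, this $\mu$ has a cell with label $\nu(\lambda)$.
Each $\mu$ receives at most $\sum_\lambda\Tr E_{\mu\lambda}(X')\le m_\mu$ in total, so we have a fractional matching.
The polytope of fractional bipartite matchings with integer capacities has integer vertices~\cite{Sch}.
Thus $\sum_{\lambda\text{ pendant}}m_\lambda a_\lambda$ is at most the maximum in~\eqref{eq:params}, which proves the claim.

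\paragraph{Error analysis of one round.}
Let $z_\lambda=\|\widehat A^{[\lambda]}-A^{[\lambda]}\|_\infty\le2$.
By~\eqref{eq:gauss}, $u^{[\lambda]}$ is a positive multiple of $A^{[\lambda]}+\sqrt{h/(h_\lambda Y)}\,H^{[\lambda]}$.
By Weyl's inequality for singular values, the polar factor of a matrix is a nearest co-isometry in operator norm. Therefore
\begin{align}
z_\lambda\le\frac2{\sqrt Y}\left(\sqrt{h/h_\lambda}\,\|\Gamma^{[\lambda]}\|_\infty+|g|\right).
\end{align}
Put $\xi_\lambda=\max\{0,\|\Gamma^{[\lambda]}\|_\infty-3\sqrt{M_\lambda}\}^2$.
These variables are independent.
Since $\EE\|\Gamma^{[\lambda]}\|_\infty\le3\sqrt{M_\lambda}$, Gaussian concentration gives $\Prob[\xi_\lambda>s]\le e^{-s}$~\cite{DS}.
Also $\Prob[|g|^2>\ell]=e^{-\ell}$ and $\Prob[Y<n/2]\le e^{n/2}2^{-n-1}\le e^{-\ell}$.
So, except with probability $(\Ks+2)e^{-\ell}$, we have $Y\ge n/2$, $|g|^2\le\ell\le h$, and $\xi_\lambda\le\ell$ on the core.
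Using $\|\Gamma^{[\lambda]}\|_\infty^2\le18M_\lambda+2\xi_\lambda$ and $n\ge16h/\delta^2$, this event implies
\begin{align}
z_\lambda^2\le\delta^2\,(19+2\xi_\lambda/h_\lambda)\ \text{ for all }\lambda,\qquad z_\lambda\le5\delta\ \text{ on the core}.\label{eq:round}
\end{align}
Assume that~\eqref{eq:round} holds in both rounds.
From here on, $A,\widehat A,z,\xi$ and $h_\lambda$ refer to the second round.

\paragraph{Error analysis of the pendant sectors.}
Define
\begin{align}
\Phi(X)=\max_{\mu\text{ flexible}}\Big\|\sum_{\lambda\text{ pendant}}z_\lambda^2E_{\mu\lambda}(X)\Big\|_\infty^{1/2},
\end{align}
with $\Phi=0$ if there are no pendant sectors.
For any factorization $X=BB^\dagger$ we have $\Phi(X)=\max_\mu\|B^{[\mu]}Z_\mu\|_\infty$.
Here $Z_\mu$ is diagonal, with entry $z_\lambda\le2$ on the columns of label $\nu(\lambda)$ and zero elsewhere.
The first round supplies factorizations of $X$ and $X'$ whose flexible blocks differ by at most $5\delta$.
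Hence $\Phi(X)\le\Phi(X')+10\delta$.

Condition on $X'$, fix $\mu$, and let $B_\lambda=E_{\mu\lambda}(X')/h_\lambda$.
The choice of $a_\lambda$ gives $0\preceq B_\lambda\preceq\1/\ell$, and $\sum_\lambda B_\lambda\preceq\1$.
Since $\log\EE e^{s\xi_\lambda}\le-\log(1-s)\le2s$ for $0\le s\le1/2$, we get $\log\EE\exp(\ell\xi_\lambda B_\lambda/2)\preceq\ell B_\lambda$.
The matrix Laplace transform bound~\cite[Thm.~3.6]{Tro} then yields
\begin{align}
\Prob\Big[\Big\|\sum_\lambda\xi_\lambda B_\lambda\Big\|_\infty\ge4\Big]\le e^{-2\ell}\,\Tr\exp\Big(\sum_\lambda\log\EE e^{\ell\xi_\lambda B_\lambda/2}\Big)\le m_\mu e^{-\ell}.
\end{align}
Except with further probability $\Ks e^{-\ell}$, Eq.~\eqref{eq:round} thus gives $\Phi(X')^2\le27\delta^2$, and so $\Phi(X)\le16\delta$.

\paragraph{Error analysis of the channel.}
Split $A=A_c+A_p$ into its core rows and pendant rows, and likewise $\widehat A$.
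Each label has at most one pendant cell, so $A_pA_p^\dagger$ and $\widehat A_p\widehat A_p^\dagger$ both equal the projector onto the pendant cells.
Consequently
\begin{align}
\widehat X-X=\big(\widehat A_c\widehat A_c^\dagger-A_cA_c^\dagger\big)+\big[\widehat A_p(\widehat A_c-A_c)^\dagger+(\widehat A_p-A_p)A_c^\dagger+\mathrm{h.c.}\big].
\end{align}
Let $\rho\in\cA$ be a state, and multiply by $\rho^{1/2}$ on both sides.
We use $\|BB'^\dagger\|_1\le\|B\|_2\|B'\|_2$ and $\|\rho^{1/2}B\|_2^2=\sum_\lambda\Tr[\rho_\lambda B^{[\lambda]}B^{[\lambda]\dagger}]$.
The first term then has trace norm at most $10\delta$, and the term $\widehat A_p(\widehat A_c-A_c)^\dagger$ at most $5\delta$.
For the remaining term we apply the same bound label by label, followed by Cauchy--Schwarz:
\begin{align}
\|\rho^{1/2}(\widehat A_p-A_p)A_c^\dagger\rho^{1/2}\|_1\le\sum_{\lambda\text{ pendant}}\sqrt{\Tr\rho_\lambda}\;z_\lambda\Big(\sum_{\mu\text{ flexible}}\Tr[\rho_\mu E_{\mu\lambda}(X)]\Big)^{1/2}\le\Phi(X).
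\end{align}
By Lem.~\ref{lem:block}, $d_\diamond(X,\widehat X)\le\frac12(10+2\cdot5+2\cdot16)\delta=\eps$.
The failure probability is at most $(3\Ks+4)e^{-\ell}\le\eta$.
\end{proof}

\subsection{Lower bounds}

The first theorem below is proved in Appendix~\ref{app:dim}, and the other two in Appendix~\ref{app:conf}.

\begin{theorem}[Dimension term]\label{thm:dim}
For $0<\eps\le10^{-7}$, we have $N_\diamond(\eps,1/3)=\Omega(\Ds/\eps^2)$.
\end{theorem}

\begin{theorem}[Confidence term]\label{thm:conf}
For $0<\eps\le10^{-7}$ and $0<\eta\le1/3$, we have $N_\diamond(\eps,\eta)=\Omega(\Ks\log(\Ks/\eta)/\eps^2)$.
\end{theorem}

\begin{theorem}[Parallel protocols]\label{thm:parallel}
If a parallel $n$-query protocol learns every covariant channel to diamond distance $\eps\le1/10$ with failure probability $\eta\le1/3$, then
\begin{align}
n\ge\frac{\log(2/(3\eta))}{75\,\eps^2}\sum_{\lambda\ \mathrm{not\ frozen}}m_\lambda .
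\end{align}
\end{theorem}

\subsection{Comparison with the one-round protocol}\label{sec:examples}

\begin{corollary}[Reducible output]\label{cor:reducible}
If $U_2$ is reducible, then $N_\diamond(\eps,\eta)=\Theta((D_G+K_G\log(L/\eta))/\eps^2)$ in the range of Thm.~\ref{thm:main}.
For permutation-covariant channels on $k$ qudits of dimension $d\ge2$, this is
\begin{align}
\Theta_d\!\left(\frac{k^{d^4-1}+k^{(d-1)(d+2)/2}\log(1/\eta)}{\eps^2}\right).
\end{align}
\end{corollary}

\begin{proof}
Every sector is flexible, so $\Ds=D_G$ and $\Ks=K_G\ge L$.
Also $K_G\log K_G\le K_G\log L+\sum_\lambda m_\lambda\log m_\lambda\le K_G\log L+D_G$, because the entropy of $(m_\lambda/K_G)_\lambda$ is at most $\log L$.
For permutations, $D_G=\Theta_d(k^{d^4-1})$, $K_G=\Theta_d(k^{(d-1)(d+2)/2})$ and $L=O_d(k^{d-1})$~\cite[App.~E]{YOPG}.
\end{proof}

\paragraph{The logarithm can be necessary.}
Let $G=\mathrm U(1)$, with input charges $0,2,\dots,2(L-1)$ and output charges $0,1$.
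Then $\Ds=2L$ and $\Ks=L$, so $N_\diamond=\Theta(L\log(L/\eta)/\eps^2)$.

\paragraph{The parameter count is not the answer.}
Let $G=\mathrm{SU}(2)$, let $\cO$ have spin $1/2$, and let $\cI$ consist of $m$ copies of spin $0$ and one copy of spin $1$.
Then $c_{1/2}=m+1$ and $c_{3/2}=1$, so $\Ds=(m+1)^2+1$ and $\Ks=m+1$.
The channels have only $\sum_\lambda m_\lambda(M_\lambda-m_\lambda)=2m+1$ real parameters, so $\kappa=O(1/m)$.
Nevertheless $N_\diamond(\eps,1/3)=\Theta(m^2/\eps^2)$.

\paragraph{Adaptivity helps.}
Let $k\ge2$, $G_0=\mathrm{SU}(2)^k$ and $G=G_0\rtimes\mathbb Z_k$, where $\mathbb Z_k$ shifts the factors cyclically.
Let $\cO=(\CC^2)^{\otimes k}$ carry the natural action.
Let $\cI$ be the sum of the $k$ characters $\chi_j$ of $\mathbb Z_k$ and of $\mu=\operatorname{Ind}_{G_0}^GV$, where $V$ is spin $1$ of the first factor.
The representation $\mu$ is irreducible because the $k$ shifts of $V$ are inequivalent.

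Since $\cO$ is irreducible under $G_0$, Schur's lemma shows that the representations $\overline\chi_j\otimes\cO$ are irreducible and pairwise inequivalent.
As a representation of $G_0$, we have $\overline V\otimes\cO\cong\cO\oplus V'$, where $V'$ has spins $(\frac32,\frac12,\dots,\frac12)$.
Inducing gives
\begin{align}
\overline\mu\otimes\cO\cong\bigoplus_{j=1}^k(\overline\chi_j\otimes\cO)\ \oplus\ \operatorname{Ind}_{G_0}^GV',
\end{align}
and the last summand is irreducible.
So $\mu$ is flexible, the $k$ characters are pendant, and a matching covers at most one of them.
Hence $\Ds=4k+1$ and $\Ks=2$, and
\begin{align}
N_\diamond(\eps,\eta)=\Theta\big((k+\log(1/\eta))/\eps^2\big).
\end{align}
Here the bound~\eqref{eq:old} has order $k\log(k/\eta)/\eps^2$, so we improve on it even at constant $\eta$.
By Thm.~\ref{thm:parallel}, every parallel protocol needs $\Omega(k\log(1/\eta)/\eps^2)$ queries.
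At $\eta=e^{-k}$ the separation is $k/\eps^2$ against $k^2/\eps^2$.

\section{Learning covariant channels in Choi trace distance}\label{sec:choi}

Call a triple $(\lambda,\mu,\nu)$ \emph{admissible} if $w_{\lambda\nu}w_{\mu\nu}>0$, unless $\lambda=\mu$ is rigid.
For each sector $\mu$, let $(p_{\mu\nu})_\nu$ be a probability vector on the labels with $w_{\mu\nu}>0$.
Let $t_{\lambda\mu\nu}\ge0$ be supported on admissible triples and satisfy
\begin{align}
\sum_\mu t_{\lambda\mu\nu}\le w_{\lambda\nu},\qquad\sum_\lambda t_{\lambda\mu\nu}\le w_{\mu\nu}.\label{eq:feasible}
\end{align}
Define
\begin{align}
\beta_\lambda(p,t)=\sum_{\mu,\nu}\sqrt{q_\lambda q_\mu w_{\lambda\nu}\,p_{\mu\nu}t_{\lambda\mu\nu}},\qquad
\Cs=\Big(\max_{p,t}\sum_\lambda\beta_\lambda(p,t)^{2/3}\Big)^3 .\label{eq:Cstar}
\end{align}
Each $\beta_\lambda$ is jointly concave in $(p,t)$, so this is a concave maximization over a polytope.

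\begin{theorem}[Optimal learning in Choi trace distance at small error]\label{thm:choi}
Let $\Ds>0$. For $0<\eps\le1$, a parallel protocol achieves
\begin{align}
N_{\rm tr}(\eps,1/3)=O\big(\Cs/\eps^2+\Ds/\eps\big).
\end{align}
Moreover, there is $\eps_1>0$, depending on $U_1$ and $U_2$, such that $N_{\rm tr}(\eps,1/3)=\Theta(\Cs/\eps^2)$ for $0<\eps\le\eps_1$.
The implicit constants are universal.
\end{theorem}

The coefficient in Ref.~\cite{YOPG} is $C'_G=(\sum_\lambda\sqrt{q_\lambda m_\lambda M_\lambda})^2$.
If no label is shared between sectors, Eq.~\eqref{eq:Cstar} evaluates to $\Cs=(\sum_{\lambda\text{ flexible}}(q_\lambda^2m_\lambda M_\lambda)^{1/3})^3$.
In the $\mathrm{SU}(2)$ example of Sec.~\ref{sec:examples}, all $\beta_\lambda$ are $O(1)$ and $\max\beta_0=\sqrt3\,m/(m+3)$.
There $\Cs=\Theta(1)$, while $C'_G=\Theta(m^2)$.

Let $r,s$ denote standard basis vectors of $\bigoplus_\nu\cK_\nu$.
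The pair $(r,s)$ is \emph{admissible} if both have the same label $\nu$ and their sectors $\lambda,\mu$ form an admissible triple $(\lambda,\mu,\nu)$.
For an array $\tau\ge0$ on admissible pairs, set
\begin{align}
\cN(\tau)=\max\Big\{\sum_{r,s}\sqrt{t_{rs}}\,\tau_{rs}\ \Big|\ t_{rs}\ge0,\ \sum_st_{rs}\le1,\ \sum_rt_{rs}\le1\Big\}.
\end{align}
Summing such an array $t_{rs}$ over the pairs of each triple gives a solution of~\eqref{eq:feasible}.

\begin{lemma}[Trace norm from entrywise variances]\label{lem:entry}
If a random $B\in\cB$ is supported on admissible pairs and $\EE|B_{rs}|^2\le\tau_{rs}^2$, then $\EE\|B\|_1\le\cN(\tau)$.
\end{lemma}

\begin{proof}
Write $\|B\|_1=\Tr[U^\dagger B]$ with $U$ unitary.
Cauchy--Schwarz gives $\EE\|B\|_1\le\sum_{r,s}(\EE|U_{rs}|^2)^{1/2}\tau_{rs}$, and the array $\EE|U_{rs}|^2$ is doubly stochastic.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:choi}]
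We prove the upper bound here and the lower bound in Appendix~\ref{app:choi}.

\paragraph{Protocol.}
The infimum of $\sum_\lambda\beta_\lambda/\sqrt{v_\lambda}$ over strictly positive probability vectors $v$ is $(\sum_\lambda\beta_\lambda^{2/3})^{3/2}$.
The sum is convex in $v$ and concave in $(p,t)$, so Sion's minimax theorem~\cite{Sion} gives $\inf_v\max_{p,t}\sum_\lambda\beta_\lambda/\sqrt{v_\lambda}=\sqrt{\Cs}$.
Take a $v$ within a factor $2$ of this infimum and average it with $(m_\lambda M_\lambda/\Ds)_\lambda$. The result satisfies
\begin{align}
v_\lambda\ge\frac{m_\lambda M_\lambda}{2\Ds},\qquad\max_{p,t}\sum_\lambda\frac{\beta_\lambda(p,t)}{\sqrt{v_\lambda}}\le3\sqrt{\Cs}.\label{eq:v}
\end{align}
Apply Prop.~\ref{prop:gauss} with $R=\bigoplus_\lambda(v_\lambda/m_\lambda)\1$, and let $S=Q^{1/2}R^{-1/2}$.
Estimate $\sigma=Q^{1/2}XQ^{1/2}$ by $Suu^\dagger S$, with the diagonal blocks of the rigid cells replaced by their known values.
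Output an $\widehat X\in\cX$ for which $Q^{1/2}\widehat XQ^{1/2}$ is nearest to this estimate in trace norm.

\paragraph{Error analysis.}
Let $\Pi$ restrict a matrix to the admissible pairs.
It removes the diagonal blocks of the rigid cells, so $\|\Pi B\|_1\le2\|B\|_1$.
By the triangle inequality and~\eqref{eq:gauss},
\begin{align}
\dtr(X,\widehat X)\le\|\Pi(Suu^\dagger S-\sigma)\|_1\le\frac{2}{\sqrt Y}\|\Pi(SH\psi^\dagger S)\|_1+\frac2Y\big(\|H\|_2^2+\|SH\|_2^2\big).
\end{align}
Given $A$, the covariance of $H$ is at most the identity.
Hence $\EE\|H\|_2^2\le\Ds$ and $\EE\|SH\|_2^2\le\sum_\lambda q_\lambda m_\lambda M_\lambda/v_\lambda\le2\Ds$.
Likewise, for $r$ in sector $\lambda$, the $(r,s)$ entry of $SH\psi^\dagger S$ has second moment at most $(q_\lambda/v_\lambda)\sigma_{ss}$.

Since $\To X=\1$, the sum of $\sigma_{ss}$ over sector $\mu$ and label $\nu$ equals $q_\mu p_{\mu\nu}$ for some feasible $p$.
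Apply Lem.~\ref{lem:entry}, then Cauchy--Schwarz within each triple, then~\eqref{eq:v}:
\begin{align}
\EE\|\Pi(SH\psi^\dagger S)\|_1\le\max_t\sum_\lambda\frac{\beta_\lambda(p,t)}{\sqrt{v_\lambda}}\le3\sqrt{\Cs}.
\end{align}
The variable $Y$ is independent of $(A,H)$ and $\EE Y^{-1}=1/n$.
Therefore $\EE\,\dtr(X,\widehat X)\le6\sqrt{\Cs/n}+6\Ds/n$, and Markov's inequality gives the upper bound.
\end{proof}

\section*{AI disclosure}
This manuscript, including its proofs, was produced by an AI system. No numerical computation or formal verification was used.

\begin{thebibliography}{99}
\small
\bibitem{YOPG} S.~Yoshida, K.~Okigami, P.~M.~Posta and D.~Grinko, Optimal learning of covariant quantum states and channels, arXiv:2609.39280 (2026).
\bibitem{HHJWY} J.~Haah, A.~W.~Harrow, Z.~Ji, X.~Wu and N.~Yu, Sample-optimal tomography of quantum states, IEEE Trans.\ Inf.\ Theory 63, 5628 (2017).
\bibitem{OW} R.~O'Donnell and J.~Wright, Efficient quantum tomography, STOC 2016.
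\bibitem{PSTW} A.~Pelecanos, J.~Spilecki, E.~Tang and J.~Wright, Mixed state tomography reduces to pure state tomography, arXiv preprint (2025).
\bibitem{MB} A.~A.~Mele and L.~Bittel, Optimal learning of quantum channels in diamond distance, arXiv:2512.10214 (2025).
\bibitem{CGOYZ} K.~Chen, F.~Girardi, A.~Oufkir, N.~Yu and Z.~Zhang, Quantum channel tomography: optimal bounds and a Heisenberg-to-classical phase transition, arXiv:2604.17369 (2026).
\bibitem{CO} K.~Chen and A.~Oufkir, Quantum channel tomography: optimal bounds in the near-boundary regime, arXiv:2611.03639 (2026).
\bibitem{SH} A.~Schmidhuber and A.~W.~Harrow, Quantum Fourier transforms over unitary groups, arXiv:2612.37677 (2026).
\bibitem{TWZ} E.~Tang, J.~Wright and M.~Zhandry, Conjugate queries can help, arXiv preprint (2025).
\bibitem{Hay} M.~Hayashi, Asymptotic estimation theory for a finite-dimensional pure state model, J.\ Phys.\ A 31, 4633 (1998).
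\bibitem{LAIF} S.~Senge, LAIF: Autoresearch for the rest of us, arXiv:2612.01141 (2026).
\bibitem{FI} A.~Fujiwara and H.~Imai, A fibre bundle over manifolds of quantum channels and its application to quantum statistics, J.\ Phys.\ A 41, 255304 (2008).
\bibitem{DM} R.~Demkowicz-Dobrza\'nski and L.~Maccone, Using entanglement against noise in quantum metrology, Phys.\ Rev.\ Lett.\ 113, 250801 (2014).
\bibitem{GL} R.~D.~Gill and B.~Y.~Levit, Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound, Bernoulli 1, 59 (1995).
\bibitem{GM} R.~D.~Gill and S.~Massar, State estimation for large ensembles, Phys.\ Rev.\ A 61, 042312 (2000).
\bibitem{COinc} K.~Chen and A.~Oufkir, Near-optimal incoherent tomography of low-rank quantum channels, arXiv:2609.23752 (2026).
\bibitem{FRPU} U.~Feige, P.~Raghavan, D.~Peleg and E.~Upfal, Computing with noisy information, SIAM J.\ Comput.\ 23, 1001 (1994).
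\bibitem{LPP} F.~Lust-Piquard and G.~Pisier, Non commutative Khintchine and Paley inequalities, Ark.\ Mat.\ 29, 241 (1991).
\bibitem{HM} U.~Haagerup and M.~Musat, On the best constants in noncommutative Khintchine-type inequalities, J.\ Funct.\ Anal.\ 250, 588 (2007).
\bibitem{CDP} G.~Chiribella, G.~M.~D'Ariano and P.~Perinotti, Theoretical framework for quantum networks, Phys.\ Rev.\ A 80, 022339 (2009).
\bibitem{OCB} O.~Oreshkov, F.~Costa and \v C.~Brukner, Quantum correlations with no causal order, Nat.\ Commun.\ 3, 1092 (2012).
\bibitem{Wat} J.~Watrous, \emph{The Theory of Quantum Information}, Cambridge University Press (2018).
\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer (2003).
\bibitem{DS} K.~R.~Davidson and S.~J.~Szarek, Local operator theory, random matrices and Banach spaces, in \emph{Handbook of the Geometry of Banach Spaces}, Vol.~1 (2001).
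\bibitem{Tro} J.~A.~Tropp, User-friendly tail bounds for sums of random matrices, Found.\ Comput.\ Math.\ 12, 389 (2012).
\bibitem{Sion} M.~Sion, On general minimax theorems, Pacific J.\ Math.\ 8, 171 (1958).
\end{thebibliography}

\appendix

\section{Query allocation and Fisher information}\label{app:tools}

In the appendices the frozen sectors are kept, at their fixed value.
We pull a protocol back through the completely positive map $\mathsf J$ from the proof of Lem.~\ref{lem:block}.
This gives positive $T_y\in\cB^{\otimes n}$ with $\Prob[y]=\Tr[T_yX^{\otimes n}]$ and $\Tr[T(X_1\otimes\dots\otimes X_n)]=1$ for all $X_k\in\cX$.

\begin{lemma}[Query allocation]\label{lem:occ}
For each $X\in\cX$ there is $\Theta_X\in\cA$ with $\Theta_X\succeq0$ and $\Tr\Theta_X=n$ such that
\begin{align}
\sum_{k=1}^n\Tr\big[T\big(X^{\otimes(k-1)}\otimes B\otimes X^{\otimes(n-k)}\big)\big]=\Tr[\Theta_X\To B]\qquad\forall B\in\cB.
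\end{align}
For a parallel protocol, $\Theta_X$ does not depend on $X$.
Furthermore, $\Tr[T(B_1\otimes\dots\otimes B_n)]=0$ if every $B_k$ lies in $\cX\cup\ker\To$ and at least one lies in $\ker\To$.
\end{lemma}

\begin{proof}
The set $\cX$ contains a flat, hence positive definite, element $X_0$.
So $\ker\To$ is the complex span of differences of elements of $\cX$, and the last claim follows by multilinearity.
In particular, the $k$th summand vanishes on $\ker\To$ and has the form $\Tr[\theta_k\To B]$.
Taking $B=\rho X_0$ with $0\preceq\rho\in\cA$ shows $\theta_k\succeq0$, and $B=X$ shows $\Tr\theta_k=1$.
Set $\Theta_X=\sum_k\theta_k$.
For a parallel protocol, the other slots enter only through $\Tr_\cO\mathsf J(X)=\1$.
\end{proof}

\begin{lemma}[Fisher information]\label{lem:fisher}
Let $X\in\cX$ be positive definite and let $\To B=0$.
The Fisher information $F$ of the outcome, at $X$ and in the direction $B+B^\dagger$, satisfies
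\begin{align}
F\le4\Tr\big[\Theta_X\To(BX^{-1}B^\dagger)\big].
\end{align}
\end{lemma}

\begin{proof}
Let $\Xi$ be the sum over $k$ of $BX^{-1}$ acting on the $k$th tensor factor.
The derivative of $p_y=\Tr[T_yX^{\otimes n}]$ is $\dot p_y=2\operatorname{Re}\Tr[T_y\Xi X^{\otimes n}]$.
Cauchy--Schwarz gives $\dot p_y^{\,2}\le4p_y\Tr[T_y\Xi X^{\otimes n}\Xi^\dagger]$, so $F\le4\Tr[T\,\Xi X^{\otimes n}\Xi^\dagger]$.
Terms with $B$ and $B^\dagger$ in different slots vanish by Lem.~\ref{lem:occ}.
The others have $BX^{-1}B^\dagger$ in one slot, and Lem.~\ref{lem:occ} evaluates their sum.
\end{proof}

The bound is not symmetric in $B$ and $B^\dagger$.
It lets us charge an off-diagonal parameter entirely to the queries spent on its row.

\paragraph{Amplification.}
Suppose a protocol has error at most $\eps$, in either distance, with probability at least $2/3$.
Repeat it a universal constant number of times, and select an estimate that is within $2\eps$ of more than half of the estimates.
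By Hoeffding's inequality, the error is at most $3\eps$ except with probability $\eta_0=1/8000$.
Given a compact family containing the unknown channel, round the estimate to a nearest point of a finite $\eps$-net of the family.
The resulting \emph{amplified protocol} has finitely many outcomes, all in the family, and has error at most $7\eps$ except with probability $\eta_0$.
It suffices to bound its number of queries from below.

\section{Proof of Thm.~\ref{thm:dim}: the dimension term}\label{app:dim}

\subsection{Hard families}

Consider real matrices $Z_j\in\RR^{u_j\times v_j}$ with $\|Z_j\|_\infty\le5\sqrt{\max\{u_j,v_j\}}$, and weights $\omega_j>0$.
Attach an operator $S_{j,a}\in\cB$ to each entry $a$ of $Z_j$.
For a flat $X_0$ and $0<\gamma\le1/20$, put
\begin{align}
\Delta(Z)=\sum_{j,a}Z_{j,a}(S_{j,a}+S_{j,a}^\dagger),\qquad X(Z)=X_0^{1/2}\big(\1+\gamma\Delta(Z)\big)X_0^{1/2}.
\end{align}
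We call this a \emph{hard family} if
\begin{enumerate}
\item[(a)] $\To(X_0^{1/2}S_{j,a}X_0^{1/2})=0$ and $\|\Delta(Z)\|_\infty\le10$;
\item[(b)] $\sum_{j,a}\omega_jS_{j,a}S_{j,a}^\dagger\preceq\1$;
\item[(c)] $d_\diamond(X(Z),X(Z'))\ge\frac{\gamma}{30\Ds}\sum_j\omega_j\|Z_j-Z'_j\|_2^2$;
\item[(d)] $W\coloneqq\sum_j\omega_ju_jv_j\ge\Ds/25$.
\end{enumerate}
By (a), $X(Z)\in\cX$ and $X(Z)\succeq X_0/2$.

\begin{lemma}[Existence]\label{lem:hard}
A hard family exists whenever $\Ds>0$.
\end{lemma}

\begin{proof}
Call a cell of label $\nu$ \emph{large} if its dimension exceeds $2c_\nu/3$.
A label that does not belong to a frozen sector has no large cell, a large flexible cell, or a large rigid cell.
For one of these three types, $\sum c_\nu^2\ge\Ds/3$.
In each case we prove (c) by choosing $\rho$ in~\eqref{eq:dist} and using $\|B\|_1\ge\|B\|_2^2/\|B\|_\infty$.

\paragraph{Case 1: no large cell.}
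For each label $\nu$ of this type, divide its cells into two groups of dimensions $u_\nu,v_\nu\ge c_\nu/3$.
If one cell has dimension at least $c_\nu/3$, it forms the first group; otherwise add cells until the total first reaches $c_\nu/3$.
Take $x_e=c_\nu/M_\lambda$ on every cell, of any sector $\lambda$ and label $\nu$.
Set $\omega_\nu=1$ and $S_{\nu,(r,s)}=\kb rs/\sqrt{c_\nu}$, for $r$ in the first group and $s$ in the second.
Then (a) and (b) hold, and $W\ge\frac29\cdot\frac13\Ds$.
The state with $\rho_\lambda=(M_\lambda/\Ds)\1$ on the non-frozen sectors satisfies $\rho X_0=c_\nu/\Ds$ on $\cK_\nu$. Therefore
\begin{align}
d_\diamond(X(Z),X(Z'))\ge\frac{\gamma}{\Ds}\sum_\nu\sqrt{c_\nu}\,\|Z_\nu-Z'_\nu\|_1\ge\frac{\gamma}{10\Ds}\sum_\nu\|Z_\nu-Z'_\nu\|_2^2 .
\end{align}

\paragraph{Case 2: a large flexible cell.}
Here $\frac49\cdot\frac13\Ds\le\sum_{\lambda\text{ flexible}}b_\lambda m_\lambda^2\le\Ds$.
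Take $x_e=1/b_\lambda$.
In each flexible sector $\lambda$, form $\lfloor b_\lambda/2\rfloor\ge b_\lambda/3$ disjoint pairs of cells.
Each pair $j$ has $Z_j\in\RR^{m_\lambda\times m_\lambda}$ and $\omega_j=1$, so $W\ge4\Ds/81$.

The map $\varphi(Z)=\frac{1+\mathrm i}2Z+\frac{1-\mathrm i}2Z^\top$ is a Hilbert--Schmidt isometry from real matrices onto Hermitian matrices, and $\|\varphi(Z)\|_\infty\le\sqrt2\|Z\|_\infty$.
Let $\Delta(Z)$ have the diagonal blocks $\pm\varphi(Z_j)/\sqrt{m_\lambda}$ on the two cells of pair $j$, and let $S_{j,a}=\frac12\partial\Delta/\partial Z_{j,a}$.
The opposite signs give (a).
The squares of an orthonormal Hermitian basis of $\mathcal L(\CC^{m_\lambda})$ sum to $m_\lambda\1$, which gives (b).
Take $\rho_\lambda=(b_\lambda m_\lambda/\Ds)\1$ on the flexible sectors and zero elsewhere.
Then $\Tr\rho\le1$ and, with $\lambda$ the sector of pair $j$,
\begin{align}
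d_\diamond(X(Z),X(Z'))\ge\frac\gamma{\Ds}\sum_j\sqrt{m_\lambda}\,\|\varphi(Z_j-Z'_j)\|_1\ge\frac{\gamma}{15\Ds}\sum_j\|Z_j-Z'_j\|_2^2 .
\end{align}

\paragraph{Case 3: a large rigid cell.}
For each label $\nu$ of this type, let $e_\nu$ be its large cell and $k_\nu$ the dimension of that cell.
The sector of $e_\nu$ is not frozen, so we can choose a second cell $f_\nu$ of label $\nu$.
A rigid sector has only one cell, so no sector contains both a cell $e_\nu$ and a cell $f_{\nu'}$.
Let $\Sigma_\mu$ be the sum of $k_\nu^2$ over those $\nu$ for which $f_\nu$ has sector $\mu$.

If $\Sigma_\mu=0$, take $x_e=1/b_\mu$ on sector $\mu$.
Otherwise take $x_e=1/(2b_\mu)$ on its cells, and add $k_\nu^2/(2\Sigma_\mu)$ on each cell $f_\nu$.
Let $s_\nu$ be the first basis vector of $f_\nu$.
Set $Z_\nu\in\RR^{k_\nu\times1}$, $\omega_\nu=k_\nu$, and $S_{\nu,r}=\kb r{s_\nu}/\sqrt{k_\nu}$ for $r$ in $e_\nu$.
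Then (a) and (b) hold, and $\frac49\cdot\frac13\Ds\le W=\sum_\nu k_\nu^2\le\Ds$.

On the sector of $e_\nu$, let $\rho$ be $k_\nu^2/(2\Ds)$ times the projector onto a line containing $Z_\nu-Z'_\nu$.
On every other sector $\mu$, let it be $\Sigma_\mu/(2\Ds)$ times the projector onto the first basis vector.
Then $\Tr\rho=W/\Ds\le1$, and $\rho X_0$ has eigenvalue at least $k_\nu^2/(4\Ds)$ on $s_\nu$. Hence
\begin{equation*}
d_\diamond(X(Z),X(Z'))\ge\sum_\nu\frac{\gamma\,\|Z_\nu-Z'_\nu\|_2}{\sqrt{k_\nu}}\cdot\frac{k_\nu^2}{2\sqrt2\,\Ds}\ge\frac{\gamma}{30\Ds}\sum_\nu k_\nu\|Z_\nu-Z'_\nu\|_2^2 .\qedhere
\end{equation*}
\end{proof}

\subsection{From hard families to query bounds}

\begin{proof}[Proof of Thm.~\ref{thm:dim}]
Take a hard family with $\gamma=420000\,\eps\le1/20$.
Let the amplified protocol use $n$ queries and output $\widehat Z$.

\paragraph{Prior.}
Write $N_j=u_jv_j$ and $k_j=\max\{u_j,v_j\}$, and let $\phi_j$ be the standard Gaussian density on $\RR^{u_j\times v_j}$.
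Draw the $Z_j$ independently with densities $\pi_j\propto\chi_j^2\phi_j$, where
\begin{align}
\chi_j(Z)=\min\big\{1,\max\{0,5\sqrt{k_j}-\|Z\|_\infty\}\big\}.
\end{align}
Under $\phi_j$ we have $\EE\|Z\|_\infty\le2\sqrt{k_j}$~\cite{DS}, so Markov's inequality gives $\int\chi_j^2\phi_j\ge1/2$.
Since $\chi_j$ is $1$-Lipschitz, the Fisher information of the prior is
\begin{align}
4\int\|\nabla\sqrt{\pi_j}\|_2^2\le8\int\|\nabla\chi_j-\chi_jZ/2\|_2^2\,\phi_j\le16+4N_j\le20N_j .
\end{align}

\paragraph{Lower bound on the risk.}
Let $F_j$ be the Fisher information of the outcome, summed over the entries of $Z_j$ and averaged over the prior.
Apply Lem.~\ref{lem:fisher} with $B=\gamma X_0^{1/2}S_{j,a}X_0^{1/2}$.
By $X(Z)^{-1}\preceq2X_0^{-1}$, condition (b) and $\To X_0=\1$, we obtain $\sum_j\omega_jF_j\le8\gamma^2n$.

Integration by parts gives $\EE\langle\widehat Z_j-Z_j,\nabla_{Z_j}\log(\pi_jp_y)\rangle=N_j$.
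Cauchy--Schwarz then gives the van Trees inequality $\EE\|\widehat Z_j-Z_j\|_2^2\ge N_j^2/(F_j+20N_j)$.
Summing with weights and using Cauchy--Schwarz again,
\begin{align}
\EE\sum_j\omega_j\|\widehat Z_j-Z_j\|_2^2\ge\frac{W^2}{8\gamma^2n+20W}.\label{eq:vt}
\end{align}

\paragraph{Upper bound on the risk.}
The sum in~\eqref{eq:vt} never exceeds $100W$, because $\|Z_j\|_2^2\le25N_j$ throughout the family.
When the amplified protocol succeeds, (c) and (d) bound it by $210\eps\Ds/\gamma\le W/80$.
Its expectation is therefore at most $W/80+100\eta_0W=W/40$.
Comparing with~\eqref{eq:vt} gives $8\gamma^2n\ge20W$, that is, $n=\Omega(\Ds/\eps^2)$.
\end{proof}

\section{Proofs of Thms.~\ref{thm:conf} and~\ref{thm:parallel}: the confidence term}\label{app:conf}

Let $\gamma=5\eps\le1/2$.
We build channels from \emph{sites}, which own pairwise disjoint sets of input indices.
The operator $X$ is a direct sum over the sites, each summand living on the span of the vectors $\ket{e,i}$ with $i$ owned by the site.
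On all remaining vectors, $X$ acts as $1/b_\lambda$.
Each site has some \emph{probes} among its indices.
It is either \emph{null}, or \emph{active} with a probe $i$ and a phase $\zeta$.
There are two kinds.
\begin{itemize}
\item A \emph{coin site} owns one probe $i$ in a flexible sector, in which we fix two cells $e\ne f$.
Its summand is $\frac{1+\zeta\gamma}2\kb{e,i}{e,i}+\frac{1-\zeta\gamma}2\kb{f,i}{f,i}$.
Here $\zeta=0$ when the site is null, and $\zeta=\pm1$ when it is active.
\item A \emph{coherence site} has a label $\nu$.
It owns an \emph{anchor} $a$, whose sector has a cell $f$ of label $\nu$, and probes from other sectors that are rigid with label $\nu$.
Write $\ket i$ for the unique copy of a probe $i$.
The null summand is $\kb{f,a}{f,a}+\sum_{i}\kb ii$.
Activation adds $\gamma\zeta\kb i{f,a}+\mathrm{h.c.}$, where $|\zeta|=1$.
\end{itemize}
Every configuration lies in $\cX$.
If a site is null in one configuration and active in another, the two channels are at diamond distance at least $\gamma/2>2\eps$.
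To see this, use $\rho=P_i$ or $\rho=(P_i+P_a)/2$ in~\eqref{eq:dist}.
An $\eps$-accurate estimate therefore determines the set of active sites.

\begin{lemma}[Change of measure]\label{lem:change}
Let a site be null in $X$, and let $X_{i,\zeta}$ be obtained by activating it.
For uniformly random $\zeta$ and every event $E$ with $\Prob_X[E]\ge2/3$,
\begin{align}
\EE_\zeta\Prob_{X_{i,\zeta}}[E]\ge\tfrac23\exp\big(-3\gamma^2\Tr[\Theta_XP_i]\big).
\end{align}
\end{lemma}

\begin{proof}
The projector $P_i$ commutes with $X$. Put $\widetilde X=(\1-\gamma^2P_i)X$. We first show that
\begin{align}
\EE_\zeta X_{i,\zeta}^{\otimes n}\succeq\widetilde X^{\otimes n}.\label{eq:dom}
\end{align}
For a coin site all the operators commute.
The arithmetic mean of $X_{i,\pm1}^{\otimes n}$ dominates their geometric mean, and $(X_{i,1}X_{i,-1})^{1/2}=(\1-\gamma^2P_i)^{1/2}X\succeq\widetilde X$.
For a coherence site, $X_{i,\zeta}=A_\zeta A_\zeta^\dagger$ with $A_\zeta=\widetilde X^{1/2}+\gamma\zeta\kb i{f,a}$.
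Expand $A_\zeta^{\otimes n}=\sum_k\zeta^kB_k$.
The average over $\zeta$ is then $\sum_kB_kB_k^\dagger\succeq B_0B_0^\dagger=\widetilde X^{\otimes n}$.

Let $\Pi_k$ be the spectral projector for the eigenvalue $k$ of the sum of $P_i$ over the $n$ slots.
It commutes with $X^{\otimes n}$, so $\pi_k=\Tr[T_E\Pi_kX^{\otimes n}]\ge0$, where $T_E$ is the operator of the event.
We have $\sum_k\pi_k=\Prob_X[E]$.
Since $T_E\preceq T$ and $\To(P_iX)=P_i$, Lem.~\ref{lem:occ} gives $\sum_kk\pi_k\le\Tr[\Theta_XP_i]$.
By~\eqref{eq:dom} and $1-\gamma^2\ge e^{-2\gamma^2}$,
\begin{align}
\EE_\zeta\Prob_{X_{i,\zeta}}[E]\ge\sum_k\pi_k(1-\gamma^2)^k\ge\sum_k\pi_ke^{-2\gamma^2k}.
\end{align}
Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:conf}]
Let $k_s$ denote the number of probes of site $s$, and let $K=\sum_sk_s$.

\paragraph{Choice of the sites.}
If the flexible sectors have total multiplicity at least $\Ks/3$, use one coin site for each flexible input index.
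Otherwise use the following coherence sites.
\begin{itemize}
\item For each label of paired sectors, take the anchor from a paired sector of least multiplicity with that label.
The probes are all indices of the other paired sectors with that label, which make up at least half of the total.
\item For each pendant $\lambda$ in the domain of an optimal matching, the probes are all indices of $\lambda$, and the anchor lies in the sector matched to $\lambda$.
The capacity constraint allows these anchors to be distinct.
\end{itemize}
In both cases $\Ks/3\le K\le\Ks$.
Distinct coherence sites have distinct labels, and $k_s\le c_\nu$. Hence $\sum_sk_s\log k_s\le\Ds$.

\paragraph{Counting errors.}
Let each site independently be null with probability $1/2$, and otherwise active with uniform probe and phase.
Consider the event that $s$ is active and the decoded set is the true active set with exactly $s$ removed.
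These are disjoint failure events for different $s$.

Fix the other sites and let $X$ be the configuration with $s$ null.
Apply Lem.~\ref{lem:change} to the event that the decoded set is the active set of $X$.
Averaging over the probe and the other sites, and using Jensen's inequality, we get
\begin{align}
\eta\ge\frac13\sum_s\exp\Big(-\frac{3\gamma^2\tau_s}{k_s}\Big),\qquad
\tau_s=\EE\Big[\sum_{i\text{ probe of }s}\Tr[\Theta_XP_i]\ \Big|\ s\text{ null}\Big].
\end{align}
Each conditioning event has probability $1/2$ and $\Tr\Theta_X=n$, so $\sum_s\tau_s\le2n$.
Jensen's inequality with weights $k_s/K$ now gives
\begin{align}
3\eta\ge K\sum_s\frac{k_s}K\exp\Big(-\frac{3\gamma^2\tau_s}{k_s}-\log k_s\Big)\ge K\exp\Big(-\frac{6\gamma^2n+\Ds}K\Big).
\end{align}
Thus $150\eps^2n+\Ds\ge K\log(K/(3\eta))\ge\frac13\Ks\log(\Ks/\eta)-\Ks\log9$.
Theorem~\ref{thm:dim} gives $\Ks\le\Ds=O(\eps^2n)$, and the claim follows.
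\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:parallel}]
Let $i$ be an input index of a non-frozen sector.
It is the probe of a coin site if the sector is flexible.
If the sector is rigid, another cell has the same label, so $i$ is the probe of a coherence site.
Using this site alone, Lem.~\ref{lem:change} gives $\eta\ge\frac23\exp(-75\eps^2\Tr[\Theta_XP_i])$.
For a parallel protocol, $\Theta_X$ is one fixed operator of trace $n$.
Summing the resulting lower bounds on $\Tr[\Theta_XP_i]$ over $i$ proves the theorem.
\end{proof}

\section{Proof of the lower bound in Thm.~\ref{thm:choi}}\label{app:choi}

We use the noncommutative Khintchine inequality~\cite{LPP}, with the constant of Ref.~\cite{HM}, in its dual form.
Let $L_a$ and $Z_a$ be matrices with $\sum_aZ_aZ_a^\dagger\preceq\1$ and $\sum_aZ_a^\dagger Z_a\preceq\1$.
For independent uniform signs $\epsilon_a$,
\begin{align}
\EE\Big\|\sum_a\epsilon_aL_a\Big\|_1\ge\frac1{\sqrt3}\Big|\sum_a\Tr[Z_a^\dagger L_a]\Big|.\label{eq:nck}
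\end{align}
By Jensen's inequality, the same holds with constant $1/(2\sqrt3)$ for independent uniform variables on $[-1,1]$.

\paragraph{Weights.}
Let $p^*$ be optimal in~\eqref{eq:Cstar}.
Define a flat $X_0$ by $x_e=p^*_{\mu\nu}/(2b_{\mu\nu})+1/(2b_\mu)$ on cells of sector $\mu$ and label $\nu$, and put $p_{\mu\nu}=b_{\mu\nu}x_e\ge p^*_{\mu\nu}/2$.
Note that $x_e\le3/4$ on flexible sectors.

Let $t$ maximize $\sum_\lambda\beta_\lambda(p,t)^{2/3}$ for this $p$.
It is positive on every admissible triple, because the square root has infinite slope at zero.
Each non-frozen $\lambda$ is the first entry of some admissible triple, so $\beta_\lambda=\beta_\lambda(p,t)>0$ for these sectors. Set
\begin{align}
V=\Big(\sum_\lambda\beta_\lambda^{2/3}\Big)^{3/2}\ge\sqrt{\Cs/2},\qquad v_\lambda=(\beta_\lambda/V)^{2/3}.
\end{align}
For an admissible pair $(r,s)$ belonging to the triple $(\lambda,\mu,\nu)$, define
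\begin{align}
t_{rs}=\frac{t_{\lambda\mu\nu}}{w_{\lambda\nu}w_{\mu\nu}},\qquad\tau_{rs}=\sqrt{\frac{q_\lambda q_\mu p_{\mu\nu}}{v_\lambda w_{\mu\nu}}}.
\end{align}
The array $t_{rs}$ has row and column sums at most one.
Let $i(r)$ be the input index underlying $r$.
For every input index $i$ of a non-frozen sector $\lambda$,
\begin{align}
\sum_{r:\,i(r)=i}\ \sum_s\sqrt{t_{rs}}\,\tau_{rs}=\frac{\beta_\lambda}{m_\lambda\sqrt{v_\lambda}}=\frac{v_\lambda V}{m_\lambda},\label{eq:share}
\end{align}
and so $\sum_{r,s}\sqrt{t_{rs}}\,\tau_{rs}=V$.

Let $t'_{rs}\ge0$ be any array with row and column sums at most one.
Its sums over triples satisfy~\eqref{eq:feasible}, and the derivative of the objective at $t$ towards this point is nonpositive.
Since $\beta_\lambda^{-1/3}$ is proportional to $v_\lambda^{-1/2}$, this says that $\sum_{r,s}\tau_{rs}t'_{rs}/\sqrt{t_{rs}}\le V$.
By Cauchy--Schwarz, for any array $F\ge0$ and with entrywise products,
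\begin{align}
\cN(\tau\sqrt F)\le\Big(V\sum_{r,s}\sqrt{t_{rs}}\,\tau_{rs}F_{rs}\Big)^{1/2},\qquad\text{and in particular}\quad\cN(\tau)\le V.\label{eq:opt}
\end{align}

\paragraph{The family.}
Let $\Pi_0(B)=B-(\To B)X_0$.
Since $X_0$ commutes with $\cA$ and $\To X_0=\1$, we have $\To\Pi_0(B)=0$, $\|\Pi_0(B)\|_1\le2\|B\|_1$, and
\begin{align}
\To\big(\Pi_0(B)X_0^{-1}\Pi_0(B)^\dagger\big)=\To(BX_0^{-1}B^\dagger)-(\To B)(\To B)^\dagger .\label{eq:proj}
\end{align}
Let $\theta_{rs}$ be independent and uniform on $[-1,1]$, one for each admissible ordered pair. Put
\begin{align}
X_\theta=X_0+\sum_{r,s}\theta_{rs}(B_{rs}+B_{rs}^\dagger),\qquad B_{rs}=\gamma\sqrt{m_\lambda x_s/v_\lambda}\ \Pi_0(\kb rs),
\end{align}
where $\lambda$ is the sector of $r$, $x_s$ is the eigenvalue of $X_0$ on $s$, and $\gamma=1000\eps/V$.
For $\eps$ below a threshold depending on the representations, $X_\theta\succeq X_0/2$ for all $\theta$, and so $X_\theta\in\cX$.
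The map $\Pi_0$ commutes with $B\mapsto Q^{1/2}BQ^{1/2}$, which gives
\begin{align}
\Delta(\theta)\coloneqq Q^{1/2}(X_\theta-X_0)Q^{1/2}=\gamma\,\Pi_0\Big(\sum_{r,s}\theta_{rs}\tau_{rs}\kb rs\Big)+\mathrm{h.c.}
\end{align}
By Lem.~\ref{lem:entry} and~\eqref{eq:opt}, $\|\Delta(\theta)\|_1\le4\gamma V$ for all $\theta$.

The $(r,s)$ entry of $\Pi_0(\kb rs)+\mathrm{h.c.}$ equals $1$ if $r$ and $s$ lie in different cells.
If they lie in the same cell $e$, its sector is flexible, and the entry is at least $1-x_e\ge1/4$.
Inequality~\eqref{eq:nck} with $Z_{rs}=\sqrt{t_{rs}}\kb rs$ therefore yields
\begin{align}
\EE\|\Delta(\theta)\|_1\ge\frac{\gamma V}{8\sqrt3}\ge\frac{\gamma V}{14}.\label{eq:spread}
\end{align}

\paragraph{The posterior mean.}
Let the amplified protocol use $n$ queries and output $\widehat\theta=\widehat\theta(y)$.
Let $F_{rs}$ be its Fisher information for $\theta_{rs}$, averaged over $\theta$.
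Lemma~\ref{lem:fisher}, the bound $X_\theta^{-1}\preceq2X_0^{-1}$ and~\eqref{eq:proj} give
\begin{align}
F_{rs}\le8\gamma^2\,\frac{m_\lambda}{v_\lambda}\,\EE\Tr[\Theta_{X_\theta}P_{i(r)}].
\end{align}
With~\eqref{eq:share}, this implies $\sum_{r,s}\sqrt{t_{rs}}\,\tau_{rs}F_{rs}\le8\gamma^2nV$.

Let $\bar\theta=\EE[\theta\mid y]$. Integration by parts on $[-1,1]$ gives
\begin{align}
\EE\bar\theta_{rs}^{\,2}=\EE[\theta_{rs}\bar\theta_{rs}]=\EE\Big[\frac{1-\theta_{rs}^2}2\,\bar\theta_{rs}\,\frac{\partial\log p_y}{\partial\theta_{rs}}\Big]\le\frac12\sqrt{F_{rs}\,\EE\bar\theta_{rs}^{\,2}},
\end{align}
so $\EE\bar\theta_{rs}^{\,2}\le F_{rs}/4$.
By Lem.~\ref{lem:entry} and~\eqref{eq:opt},
\begin{align}
\EE\|\Delta(\bar\theta)\|_1\le2\gamma\,\cN(\tau\sqrt F)\le6\gamma^2\sqrt n\,V.\label{eq:post}
\end{align}

\paragraph{Conclusion.}
Conditional Jensen gives $\EE\|\Delta(\widehat\theta)-\Delta(\bar\theta)\|_1\le\EE\|\Delta(\widehat\theta)-\Delta(\theta)\|_1$.
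By the guarantee of the amplified protocol, the right side is at most $14\eps+8\eta_0\gamma V$.
The triangle inequality, with~\eqref{eq:spread} and~\eqref{eq:post}, now gives
\begin{align}
\frac{\gamma V}{14}\le28\eps+16\eta_0\gamma V+6\gamma^2\sqrt n\,V=\gamma V\big(0.03+6\gamma\sqrt n\big).
\end{align}
Hence $\gamma\sqrt n\ge1/150$, and $n=\Omega(V^2/\eps^2)=\Omega(\Cs/\eps^2)$.
If in addition $\eps\le\Cs/\Ds$, the upper bound is $O(\Cs/\eps^2)$.
This completes the proof of Thm.~\ref{thm:choi}.\qed

\end{document}
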